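\documentclass[leqno, letterpaper, 11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Span}{\text{\tt Span}}
\newcommand{\Pp}[1]{\mathbb{P}_p\left(#1\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}\Large
{\bf Bootstrap percolation on a cycle times a Hamming plane:\\ a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gravner and Sivakoff studied bootstrap percolation with threshold $\theta$ on the product of a cycle of length $m$ and two complete graphs on $n$ vertices. They found the asymptotics of the critical probability, and showed that for odd $\theta$ the size of $m$ decides whether the transition is sharp or gradual. We give a short proof of their theorem, in which the only outside tool is the Harris inequality. We also correct one constant. When $\theta=3$ and $m=n^{\gamma+o(1)}$ with $\gamma>1$, the critical probability is asymptotic to $\gamma n^{-2}\log n$, and not to $\frac12(\gamma+1)n^{-2}\log n$ as originally stated.
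\end{abstract}

\section{Introduction}

In {\it bootstrap percolation\/} with {\it threshold\/} $\theta$ on a finite graph $G=(V,E)$, each site is declared {\it open\/} with probability $p$, independently of the others, and {\it closed\/} otherwise. The open sites form the set $\omega_0$ of sites {\it occupied\/} at time $0$, and
$$
\omega_{t+1}=\omega_t\cup\{v\in V: v\text{ has at least $\theta$ neighbors in }\omega_t\}.
$$
We write $\omega_\infty=\bigcup_t\omega_t$ and $\Span=\{\omega_\infty=V\}$. The words open and closed will always refer to time $0$. The probability of $\Span$ increases with $p$, and equals $1/2$ at the {\it critical probability\/} $p_c$. Along a sequence of graphs, the transition is {\it sharp\/} if $\mathbb P_{ap_c}(\Span)$ tends to $0$ for $a<1$ and to $1$ for $a>1$. It is {\it gradual\/} if the limit is a continuous function of $a\in(0,\infty)$ that rises from $0$ to $1$.

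The model goes back to \cite{CLR}. On lattice cubes the transition is sharp \cite{AL, Hol, BBDM}, while on the Hamming plane $K_n^2$ it is gradual \cite{GHPS}. Gravner and Sivakoff \cite{GS1} discovered that both behaviors occur on the Cartesian product $\bZ_m\times K_n^2$, where $\bZ_m$ is the cycle of length $m$. We work on this graph throughout, with $n\to\infty$ and
$$
\log m\sim\gamma\log n,\qquad \ell=\lfloor\theta/2\rfloor,
$$
for fixed $\gamma>0$ and $\theta\ge2$. Our purpose is to give a short proof of their main result, \cite[Theorem~1.2]{GS1}, with one constant corrected.

\begin{theorem}\label{main-thm}
The following holds on $\bZ_m\times K_n^2$.
\begin{itemize}
\item If $\theta$ is even, or if $\theta$ is odd and $\gamma>1/\ell$, then the transition is sharp and
\begin{equation}\label{sharp-eq}
p_c\sim (b_c\,\ell!)^{1/\ell}\cdot\frac{(\log n)^{1/\ell}}{n^{1+1/\ell}},
\qquad\text{where}\quad
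b_c=\begin{cases}
\gamma/2&\theta=2,\\
\gamma&\theta=3,\\
\gamma/4&\theta\ge4\text{ even},\\
(\gamma+1/\ell)/2&\theta\ge5\text{ odd}.
\end{cases}
\end{equation}
\item If $\theta$ is odd and $\gamma<1/\ell$, then the transition is gradual and
\begin{equation}\label{gradual-eq}
p_c\sim\left({\textstyle\frac12}(\ell+1)!\log2\right)^{1/(\ell+1)}\cdot\frac1{n^{1+1/(\ell+1)}m^{1/(\ell+1)}}.
\end{equation}
\end{itemize}
\end{theorem}

The correction concerns $\theta=3$ and $\gamma>1$, where \cite{GS1} states $b_c=(\gamma+1)/2$. That value is false. A copy of $K_n^2$ with no open site never gains an occupied one, because each of its sites has only two neighbors outside it. When $p=an^{-2}\log n$, a given copy has no open site with probability $n^{-a+o(1)}$, so spanning fails with high probability for every $a<\gamma$, and $\gamma>(\gamma+1)/2$. The slip is that Lemma~7.4 of \cite{GS1} relies, at $\ell=1$, on an estimate (Lemma~3.3) that holds only for $\ell\ge2$. The correct estimate for $\ell=1$ is recorded in \cite[Lemma~2.1]{GS2}. In all other cases, Theorem~\ref{main-thm} is exactly the original statement. (All references to \cite{GS1} are to the arXiv text of May 2015, which we have not compared with the journal version.)

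A few more lines give the two companion results, Theorems~1.3 and~1.4 of \cite{GS1}. They concern the scaling
\begin{equation}\label{form-p}
p\sim a\cdot\frac{(\log n)^{1/\ell}}{n^{1+1/\ell}},\qquad b=\frac{a^\ell}{\ell!},
\end{equation}
where $a>0$ is a constant.

\begin{theorem}\label{density-thm}
Let $\theta$ be odd, let $\gamma>1/\ell$, and assume (\ref{form-p}). Then $|\omega_\infty|/|V|$ converges in probability, to $0$ if $b<1/\ell$ and to $1$ if $b>1/\ell$.
\end{theorem}

\begin{theorem}\label{mixed-thm}
Let $\theta$ be odd, let $m\sim n^{1/\ell}/(\log n)^{1+1/\ell}$, and assume (\ref{form-p}). Then $\Pp{\Span}$ converges to $0$ if $b<1/\ell$ and to $1-\exp(-2a^{\ell+1}/(\ell+1)!)$ if $b>1/\ell$.
\end{theorem}

We keep the geometric picture of \cite{GS1}, in which internally spanned planes spread occupation and blocking intervals stop it. The use of subsquares also comes from that paper. The way crossing lines fill a plane, and the monotone form of inertness used below, come from \cite{GHPS}. The simplification is in the probability estimates, and has three parts.

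First, \cite{GS1} computes single-plane probabilities up to a factor $1+o(1)$. This uses a birthday problem, solved by coefficient asymptotics for large powers of a series, together with Chernoff bounds and disjoint occurrence. Theorem~\ref{main-thm} needs less. We get it from one binomial tail and from Lemma~\ref{no-heavy-line}, which is a special case of Janson's inequality \cite{JLR} with a direct proof modeled on that of Boppana and Spencer \cite{BS}. Second, every upper bound on $p_c$ follows from a single union bound, Lemma~\ref{union-bound}. Third, we look for a blocking interval in a fixed window, where all requirements are decreasing events and their probabilities may be multiplied. The last two steps replace the analysis of the random sequence of exceptional planes in \cite{GS1}.

The estimates for one plane are in Sections~\ref{sec-preliminary} and~\ref{sec-single}. We apply them in Sections~\ref{sec-sufficient}--\ref{sec-gradual}, and finish the proofs in Section~\ref{sec-proofs}.

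\section{Preliminary results}\label{sec-preliminary}

{\it Plane\/} $i$ is the subgraph $\{i\}\times K_n^2$. Its {\it lines\/} are its $n$ rows and $n$ columns. Each site has $2n$ neighbors, two of which lie outside its plane. We always take $n$ large, and assume that $p>0$ and $np\to0$. For fixed $j$, put
$$
\mu_j=\frac{n(np)^j}{j!},\qquad\text{so that}\quad\mu_{j+1}=o(\mu_j).
$$
For $j\ge1$, a given set of $N\le n$ sites contains at least $j$ open ones with probability between $\binom Njp^j(1-p)^N$ and $\binom Njp^j$. In particular, this probability $q_j$ for a line satisfies $q_j\to0$ and $nq_j\sim\mu_j$.

We will use the Harris inequality \cite{Har}: under a product measure, if the events $A_1,\dots,A_r$ are all increasing or all decreasing, then $\mathbb P(\bigcap_iA_i)\ge\prod_i\mathbb P(A_i)$.

\begin{lemma}\label{no-heavy-line}
Fix $j\ge2$. The probability that every line of a given plane has fewer than $j$ open sites is at most $e^{-(2-o(1))\mu_j}$.
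\end{lemma}

\begin{proof}
Order the $2n$ lines, and let $D_t$ be the event that each of the first $t$ has fewer than $j$ open sites. Let $\Lambda$ be line $t+1$. For a $j$-element set $S\subset\Lambda$, let $T$ be the union of $\Lambda$ and the $j$ lines perpendicular to it through $S$. Let $E_S$ be the event that the open sites of $T$ are exactly those of $S$, and $F_S$ the event that $D_t$ holds after all sites of $T$ are made closed.

The event $F_S$ contains $D_t$ and is independent of $E_S$. Moreover, $E_S\cap F_S\subset D_t\setminus D_{t+1}$. Indeed, reopening $S$ affects only $\Lambda$, which gets $j$ open sites, and the $j$ perpendicular lines, which get one each. The events $E_S$ are disjoint, so
$$
\Pp{D_t}-\Pp{D_{t+1}}\ge r\,\Pp{D_t},\qquad\text{where}\quad r=\binom njp^j(1-p)^{(j+1)n}\sim\frac{\mu_j}n.
$$
Hence $\Pp{D_{2n}}\le(1-r)^{2n}\le e^{-2nr}$.
\end{proof}

A {\it square\/} of side $N$ is a set $\{i\}\times A\times A$ with $|A|=N$. Call it {\it $j$-rich\/} if at least $2j+1$ of its rows, and at least $2j+1$ of its columns, each contain $j$ or more open sites of the square.

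\begin{lemma}\label{rich}
Fix $j\ge1$ and $c\in(0,1]$, and assume that $\mu_j\to\infty$. A given square of side $N\sim cn$ fails to be $j$-rich with probability at most $e^{-(c^{j+1}-o(1))\mu_j}$.
\end{lemma}

\begin{proof}
The number of rows of the square with $j$ or more open sites is Binomial$(N,q)$, where $q\to0$ and $Nq\sim c^{j+1}\mu_j\to\infty$. The probability that this number is $2j$ or less is at most
$$
(2j+1)(Nq)^{2j}(1-q)^{N-2j}=e^{-(1-o(1))Nq}.
$$
Add the same bound for columns.
\end{proof}

\section{Single Hamming planes}\label{sec-single}

We call a plane:
\begin{itemize}
\item {\it $k$-internally spanned\/} ({\it $k$-IS\/}) if the threshold $k$ dynamics, run on this plane alone, occupies all of it;
\item {\it $k$-inert\/} if each of its sites, open or closed, has fewer than $k$ open neighbors in $\bZ_m\times K_n^2$.
\end{itemize}
Being $k$-inert is a decreasing event, determined by the plane and the two planes next to it. Put
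$$
f_k=\Pp{\text{a given plane is not $k$-IS}},\qquad h_k=\Pp{\text{a given plane is $k$-inert}}.
$$
Note that $0=f_0\le f_1\le f_2\le\cdots$. The two {\it diagonal squares\/} of a plane are those given by $A=\{1,\dots,\lfloor n/2\rfloor\}$ and by its complement. Every line misses one of them.

\begin{lemma}\label{crossing}
Let $j\ge1$. A $j$-rich plane is $(2j)$-IS. A plane is $(2j+1)$-IS if both of its diagonal squares are $j$-rich and one of its lines has at least $j+1$ open sites.
\end{lemma}

\begin{proof}
Under threshold $k$, a line with $k$ occupied sites becomes full, and so $k$ full parallel lines fill the plane. If a row and a column have $u$ and $k-u$ occupied sites, then their common site is or becomes occupied. Therefore:
\begin{itemize}
\item[($*$)] a line with at least $u$ occupied sites becomes full if $k$ lines perpendicular to it have at least $k-u$ occupied sites each.
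\end{itemize}
With $k=2j$ and $u=j$, this fills $2j$ rows of a $j$-rich plane, which proves the first claim.

For the second claim, take $k=2j+1$ and $u=j+1$. We may assume that the given line is a row $R$. Let $Q$ be a diagonal square that $R$ misses, and choose $k$ rows and $k$ columns with at least $j$ open sites each in $Q$. By ($*$), the chosen columns fill $R$. Each of them then has at least $j+1$ occupied sites, so by ($*$) the chosen rows fill all $k$ of them.
\end{proof}

\begin{lemma}\label{spanned}
Fix $j\ge1$ and assume that $\mu_j\to\infty$. Then:
\begin{enumerate}
\item[(1)] $f_{2j}\le e^{-(1-o(1))\mu_j}$;
\item[(2)] $f_{2j-1}\le e^{-(2-o(1))\mu_j}$, provided $j\ge2$;
\item[(3)] $1-f_{2j+1}\ge(2-o(1))\mu_{j+1}$, provided $\mu_{j+1}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas~\ref{rich} and~\ref{crossing} give (1). The two conditions for being $(2j+1)$-IS in Lemma~\ref{crossing} are increasing. By the Harris inequality and Lemmas~\ref{no-heavy-line} and~\ref{rich}, there is a $\delta=\delta(j)>0$ such that
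$$
1-f_{2j+1}\ge\left(1-e^{-\delta\mu_j}\right)\left(1-e^{-(2-o(1))\mu_{j+1}}\right).
$$
This gives (3). With $j-1$ in place of $j$ it gives (2), because $\mu_{j-1}/\mu_j\to\infty$.
\end{proof}

\begin{lemma}\label{inert}
Fix $j\ge1$. Then:
\begin{enumerate}
\item[(1)] $h_{2j}\ge e^{-(1+o(1))\mu_j}$, provided $\mu_{2j}\to0$;
\item[(2)] $h_{2j-1}\ge e^{-(2+o(1))\mu_j}$, provided $j\ge2$ and $\mu_{2j-1}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(k,v)=(2j,j+1)$ in case (1) and $(k,v)=(2j-1,j)$ in case (2). As $(j-1)+(v-1)=k-1$, a plane is $k$-inert if each row has fewer than $j$ open sites, each column has fewer than $v$ open sites, and none of its sites has $k$ open neighbors that include one outside the plane. The last condition fails with probability at most $n^2\cdot2p\cdot(2np)^{k-1}=\cO(\mu_k)$. All these conditions are decreasing, so
$$
h_k\ge(1-q_j)^n(1-q_v)^n(1-\cO(\mu_k))\ge\exp\bigl(-(1+o(1))(\mu_j+\mu_v)-\cO(\mu_k)\bigr).
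$$
It remains to note that $k>j$, so $\mu_k=o(\mu_j)$, and that $\mu_v=o(\mu_j)$ in case (1).
\end{proof}

Under (\ref{form-p}), we have $\mu_\ell\sim b\log n$ and $\mu_j=n^{1-j/\ell+o(1)}$. The last two lemmas then give
\begin{align}
f_{2\ell-1}&\le n^{-2b+o(1)}, & h_{2\ell-1}&\ge n^{-2b-o(1)}\qquad(\ell\ge2),\label{est-below}\\
f_{2\ell}&\le n^{-b+o(1)}, & h_{2\ell}&\ge n^{-b-o(1)},\label{est-at}\\
1-f_{2\ell+1}&\ge n^{-1/\ell-o(1)}, & 1-h_{2\ell+1}&\le n^{-1/\ell+o(1)}.\label{est-above}
\end{align}
When $\ell=1$, we use the following in place of (\ref{est-below}). A plane fails to be $1$-IS exactly when it is {\it empty\/}, that is, has no open site. Thus
\begin{equation}\label{est-empty}
f_1=(1-p)^{n^2}=n^{-b+o(1)}\qquad(\ell=1).
\end{equation}

\section{Spanning: a sufficient condition}\label{sec-sufficient}

\begin{lemma}\label{union-bound}
For every $p>0$,
\begin{equation}\label{union-eq}
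\Pp{\Span^c}\le f_\theta^{\,m}+mf_{\theta-2}+\frac{mf_{\theta-1}^2}{1-f_\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Call a plane {\it filled\/} if it is contained in $\omega_\infty$. For $r=0,1,2$, a $(\theta-r)$-IS plane with $r$ filled neighboring planes is filled. If no plane is filled, then none is $\theta$-IS, and this has probability $f_\theta^{\,m}$. If spanning fails in any other way, there is an interval of unfilled planes with a filled plane on each side. If this interval is a single plane, that plane is not $(\theta-2)$-IS. If it consists of $d+2$ planes, $d\ge0$, then its two end planes are not $(\theta-1)$-IS and the other $d$ are not $\theta$-IS. By independence, these two situations have probabilities at most $f_{\theta-2}$ and $f_{\theta-1}^2f_\theta^{\,d}$ for a given interval. Sum over the $m$ starting points and over $d$.
\end{proof}

\begin{lemma}\label{supercritical}
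Assume (\ref{form-p}) with $b>b_c$. If $\theta$ is odd, assume also that $\gamma>1/\ell$. Then $\Pp{\Span}\to1$.
\end{lemma}

\begin{proof}
We check that the three terms in (\ref{union-eq}) tend to $0$.

Let $\theta=2\ell$. Then $f_\theta\to0$ by (\ref{est-at}). The second term is zero if $\ell=1$. If $\ell\ge2$, it is at most $m\exp(-n^{1/\ell-o(1)})$, by Lemma~\ref{spanned}(1). By (\ref{est-below}) and (\ref{est-empty}), the third term is at most $n^{\gamma-4b+o(1)}$ if $\ell\ge2$, and at most $n^{\gamma-2b+o(1)}$ if $\ell=1$.

Let $\theta=2\ell+1$. By (\ref{est-at}) and (\ref{est-above}), the first term is at most $\exp(-n^{\gamma-1/\ell-o(1)})$ and the third is at most $n^{\gamma+1/\ell-2b+o(1)}$. The second is at most $n^{\gamma-2b+o(1)}$ if $\ell\ge2$, and at most $n^{\gamma-b+o(1)}$ if $\ell=1$. These bounds suffice, as $b_c\ge(\gamma+1/\ell)/2$ for every $\ell$, and $b_c=\gamma$ for $\ell=1$.
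\end{proof}

\section{Spanning: a necessary condition}\label{sec-necessary}

An interval of at least two, but not all, of the planes is {\it blocking\/} if all its planes are $\theta$-inert and its two end planes are $(\theta-1)$-inert. No closed site of a blocking interval ever becomes occupied. Indeed, consider the first one to do so. In an interior plane, it would have had at most $\theta-1$ occupied neighbors. In an end plane, it would have had at most $\theta-2$ inside the interval and one outside. Since a $\theta$-inert plane contains closed sites, spanning requires that there be no blocking interval.

\begin{lemma}\label{window}
Assume (\ref{form-p}) with $\theta$ odd. Fix $\beta$ with $0<\beta<\min(\gamma,1/\ell)$, and let $L=\lceil n^\beta\rceil$. There is an event $B$, determined by planes $1,\dots,6L$, on which plane $3L$ lies in a blocking interval, such that
$$
\Pp{B}\ge(1-o(1))\left(1-\exp\bigl(-n^{\beta-b-o(1)}\bigr)\right)^2.
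$$
In particular, $\Pp{B}\to1$ if $\beta>b$.
\end{lemma}

\begin{proof}
Let $B$ be the event that:
\begin{enumerate}
\item[(1)] planes $2,3,4,\dots,6L-1$ are all $\theta$-inert;
\item[(2)] at least one of the $L$ planes $2,5,\dots,3L-1$ is $(\theta-1)$-inert; and
\item[(3)] at least one of the $L$ planes $3L+2,3L+5,\dots,6L-1$ is $(\theta-1)$-inert.
\end{enumerate}
The planes provided by (2) and (3) are the ends of a blocking interval. The planes listed in (2) and (3) are $(\theta-1)$-inert independently, as they are spaced three apart. All requirements are decreasing, so
$$
\Pp{B}\ge h_\theta^{6L}\left(1-(1-h_{\theta-1})^L\right)^2.
$$
Now $h_\theta^{6L}\to1$ by (\ref{est-above}), and $Lh_{\theta-1}\ge n^{\beta-b-o(1)}$ by (\ref{est-at}).
\end{proof}

\begin{lemma}\label{subcritical}
Assume (\ref{form-p}) with $\theta\ge4$ and $b<b_c$. If $\theta$ is odd, assume also that $\gamma>1/\ell$. Then $\Pp{\Span}\to0$.
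\end{lemma}

\begin{proof}
Let $\theta$ be even. Two adjacent $(\theta-1)$-inert planes form a blocking interval. For a given pair, this event is determined by four planes and has probability at least $h_{\theta-1}^2$, by the Harris inequality. Therefore $\Pp{\Span}\le(1-h_{\theta-1}^2)^{\lfloor m/4\rfloor}$. This tends to $0$, as $mh_{\theta-1}^2\ge n^{\gamma-4b-o(1)}$ by (\ref{est-below}).

Let $\theta$ be odd. Choose $\beta\in(0,1/\ell)$ with $\gamma+\beta>2b$. The event $B$ of Lemma~\ref{window} has $\lfloor m/(6L)\rfloor$ independent translates, each of which prevents spanning. As $1-e^{-x}\ge\frac12\min(x,1)$ for $x\ge0$,
$$
\left\lfloor\frac m{6L}\right\rfloor\Pp{B}\ge n^{\gamma-\beta+2\min(\beta-b,\,0)-o(1)}=n^{\min(\gamma+\beta-2b,\ \gamma-\beta)-o(1)}\to\infty.
$$
So one of the translates occurs with probability tending to $1$.
\end{proof}

\section{The gradual regime}\label{sec-gradual}

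\begin{lemma}\label{gradual}
Let $\theta$ be odd. Assume that $m\mu_{\ell+1}\to c\in(0,\infty)$ and that $\liminf\mu_\ell/\log m>1$. Then $\Pp{\Span}\to1-e^{-2c}$.
\end{lemma}

\begin{proof}
Lemma~\ref{spanned} gives $mf_{\theta-2}\le mf_{\theta-1}\to0$ and $1-f_\theta\ge(2c-o(1))/m$. Hence (\ref{union-eq}) yields $\Pp{\Span^c}\le e^{-2c}+o(1)$. Conversely, if every plane is $\theta$-inert, then $\omega_\infty=\omega_0\ne V$. By the Harris inequality and Lemma~\ref{inert}(2) with $j=\ell+1$,
$$
\Pp{\Span^c}\ge h_\theta^m\ge e^{-(2+o(1))m\mu_{\ell+1}}\to e^{-2c},
$$
which is the matching bound.
\end{proof}

\section{Small thresholds and proofs of the theorems}\label{sec-proofs}

\subsection{Thresholds $2$ and $3$}

\begin{lemma}\label{small}
Assume (\ref{form-p}) with $\theta\in\{2,3\}$ and $b<b_c$. Then $\Pp{\Span}\to0$.
\end{lemma}

\begin{proof}
When $\theta=3$, an empty plane never gains an occupied site, so $\Pp{\Span}\le(1-f_1)^m$. When $\theta=2$, the same is true of two adjacent empty planes, so $\Pp{\Span}\le(1-f_1^2)^{\lfloor m/2\rfloor}$. By (\ref{est-empty}), these bounds tend to $0$ for $b<\gamma$ and for $b<\gamma/2$, respectively.
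\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Lemmas~\ref{supercritical}, \ref{subcritical} and~\ref{small}, with monotonicity in $p$, give (\ref{sharp-eq}) and the sharp transition.

Now let $\theta$ be odd and $\gamma<1/\ell$, and take $p\sim an^{-1}(nm)^{-1/(\ell+1)}$. Then $m\mu_{\ell+1}\to a^{\ell+1}/(\ell+1)!$, while $\mu_\ell=n^{(1-\ell\gamma)/(\ell+1)+o(1)}$ is much larger than $\log m$. By Lemma~\ref{gradual},
$$
\Pp{\Span}\to1-\exp\bigl(-2a^{\ell+1}/(\ell+1)!\bigr).
$$
This limit is continuous and strictly increasing in $a$, from $0$ to $1$. Setting it equal to $1/2$ gives (\ref{gradual-eq}), and the transition is gradual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density-thm}]
If $b<1/\ell$, apply Lemma~\ref{window} with $\beta\in(b,1/\ell)$. A given site of plane $3L$ belongs to $\omega_\infty$ with probability at most $p+\Pp{B^c}\to0$.

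If $b>1/\ell$, repeat the proof of Lemma~\ref{union-bound}, counting only the intervals that contain a given plane. This plane is unfilled with probability at most
$$
f_\theta^{\,m}+f_{\theta-2}+f_{\theta-1}^2\sum_{d\ge0}(d+2)f_\theta^{\,d}
\le f_\theta^{\,m}+f_{\theta-1}+2\left(\frac{f_{\theta-1}}{1-f_\theta}\right)^2,
$$
which tends to $0$ by (\ref{est-at}) and (\ref{est-above}). In both cases, vertex transitivity and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed-thm}]
Here $\gamma=1/\ell$. If $b<1/\ell$, Lemma~\ref{window} with $\beta\in(b,1/\ell)$ gives a blocking interval with probability tending to $1$. If $b>1/\ell$, then $\mu_\ell/\log m\to b\ell>1$ and $m\mu_{\ell+1}\to a^{\ell+1}/(\ell+1)!$, so Lemma~\ref{gradual} applies.
\end{proof}

\end{document}
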